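\documentclass[11pt]{amsart}
\usepackage[margin=3.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ASL}{\operatorname{ASL}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Expanding wreath products with large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard and Sabatini proved that finite groups $G$ can be expanders for one choice of bounded generating sets and have diameter at least $\exp(\delta\sqrt{\log|G|})$ for another.
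We give a shorter proof, which avoids Kassabov's theorem on symmetric groups.
The groups are wreath products of a large dihedral group with $\ASL_3(q)$, and the only result quoted in the proof is property~(T) for $\Z^3\rtimes\SL_3(\Z)$.
\end{abstract}

\maketitle

\section{Introduction}

Changing the generators of a finite group can change its Cayley graph drastically, even when the number of generators stays bounded.
It can destroy expansion, as Alon, Lubotzky, and Wigderson~\cite{ALW} discovered, and Kassabov~\cite{Kas} proved that this happens in the symmetric groups.
Since expanders have logarithmic diameter, one might hope that at least a weak diameter bound survives the change.

\begin{question}[Pyber and Szab\'o {\cite[Question~23]{PS}}]
If a sequence of finite groups has expanding generating sets of bounded size, must all connected Cayley graphs of these groups have polylogarithmic diameter?
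\end{question}

Eberhard and Sabatini~\cite[Theorem~1.2]{ES} showed that the answer is no. The purpose of this note is to give a simpler proof of their theorem, which we state with an explicit constant.

\begin{theorem}\label{thm:main}
For some $\eps>0$ there are arbitrarily large finite groups $G$, with generating sets $X$ and $Y$ of bounded size, such that
\begin{enumerate}[\normalfont(a)]
\item $\Cay(G,X)$ has spectral gap at least $\eps$, and
\item $\diam(\Cay(G,Y))\ge\exp\bigl(\frac12\sqrt{\log|G|}\bigr)$.
\end{enumerate}
\end{theorem}

The groups in~\cite{ES} are $C_p^{n-1}\rtimes S_n$, with $p$ exponential in $n$.
The proof there has three parts: Kassabov's deep theorem that the symmetric groups are expanders, a series of inequalities for Kazhdan constants of subgroups, quotients and semidirect products, and a switching argument for exponential sums over $S_n$.
We use signed permutations in place of $S_n$.
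An exponential sum over sign changes is just a product of cosines, so no switching is needed.
The underlying permutations can then be taken from a small affine group, whose expansion is classical.

Here is the construction. Let $q$ be an odd prime, and put
\[
\Omega=\F_q^3,\qquad n=q^3,\qquad m=2^n+1.
\]
Consider the three groups
\[
A=(\Z/m\Z)^\Omega,\qquad B=\{\pm1\}^\Omega,\qquad K=\ASL_3(q)=\F_q^3\rtimes\SL_3(q).
\]
The group $K$ acts transitively on $\Omega$ by affine maps, and so permutes the coordinates of $A$ and $B$. The group $B$ acts on $A$ by changing the signs of coordinates. Set
\[
H=B\rtimes K,\qquad G=A\rtimes H.
\]
Thus $G=D_{2m}\wr_\Omega K$, where $D_{2m}$ is dihedral of order $2m$.
As $2m\le 2^{n+2}$ and $|K|\le n^4\le 2^n$, we have $|G|\le 2^{2n^2}$.

Fix a finite generating set of $\Z^3\rtimes\SL_3(\Z)$, and let $T$ be its reduction modulo $q$. It generates $K$, because elementary matrices generate $\SL_3(q)$.
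Let $a_0\in A$ be the indicator function of $0\in\Omega$, and let $b_0\in B$ be the sign change at $0$ alone. Then
\[
Y=T\cup\{a_0,b_0\}
\]
generates $G$. The $H$-conjugates of $a_0^{\pm1}$ are the standard basis vectors of $A$ and their negatives, so an element of $A$ of length $t$ with respect to $Y$ is a sum of at most $t$ such vectors. The vector with all coordinates equal to $(m-1)/2$ therefore has length at least
\[
n2^{n-1}\ge 2^n\ge\exp\bigl(\tfrac12\sqrt{\log|G|}\bigr).
\]
This proves (b).

We obtain $X$ by adding four elements to $Y$.
Suppose that a finite group $L$ acts by automorphisms on a finite abelian group $V$. Given $v_1,v_2\in V$ and a character $\chi$ of $V$, write
\[
\lambda(\chi)=\frac1{2|L|}\sum_{j=1}^2\sum_{g\in L}\Re\chi(g\cdot v_j).
\]
Call $v_1,v_2$ an \emph{$L$-expanding pair} if $\lambda(\chi)\le 19/20$ for every nontrivial $\chi$.
Let $B^+<B$ be the subgroup of index two consisting of the elements with an even number of minus signs.

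\begin{theorem}\label{thm:pairs}
There is a $K$-expanding pair $b_1,b_2$ in $B^+$, and there is an $H$-expanding pair $a_1,a_2$ in $A$.
\end{theorem}

Both pairs come from a single probabilistic lemma (Section~\ref{sec:random}). In Section~\ref{sec:semidirect} we show that $X=Y\cup\{a_1,a_2,b_1,b_2\}$ satisfies (a).

\begin{remark}
Two central ideas are taken from~\cite{ES}: using an exponentially large modulus, and restricting the union bound to characters that depend on one coordinate.
The fact that two random orbits expand in an irreducible $\F_2$-module is due to~\cite{ALW}, and Lemma~\ref{lem:random} is a version of their argument, combined with a convexity device of Hoeffding~\cite[Section~5]{Hoe}.
Bounding the displacement of a vector one subgroup at a time is a standard technique; see \cite{Sha,Kas,Lub} and \cite[Section~3]{ES}.
Our contribution is the choice of group, which lets these arguments suffice on their own.
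We do not reprove the estimate for sums over $S_n$ in~\cite[Theorem~1.3]{ES}.
\end{remark}

\section{Preliminaries}

The graph $\Cay(G,X)$ joins each $g\in G$ to $gx$ and $gx^{-1}$ for $x\in X$, counted with multiplicity. Its spectral gap, $\gap(G,X)$, is $1$ minus the second largest eigenvalue of its normalized adjacency operator.

Let $\rho$ be the right regular representation of $G$, and let $f\in\ell^2(G)$ be a unit vector orthogonal to the constants. For $g\in G$ and $S\subseteq G$ define
\[
d(g)=\|\rho(g)f-f\|,\qquad d(S)=\max_{g\in S}d(g).
\]
Since $\rho$ is unitary, $d(gh)\le d(g)+d(h)$ and $d(g^{-1})=d(g)$.
The identity $d(g)^2=2-2\Re\langle\rho(g)f,f\rangle$ shows that $d(g)^2$ has mean $2$ over $G$, so $d(G)^2\ge2$. It also shows that $\gap(G,X)$ is the minimum over $f$ of $\frac1{2|X|}\sum_{x\in X}d(x)^2$. Hence
\begin{equation}\label{eq:gap}
\text{if $d(G)\le C\,d(X)$ for all $f$, then}\quad \gap(G,X)\ge\frac1{C^2|X|}.
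\end{equation}

We quote one classical result: $\Z^3\rtimes\SL_3(\Z)$ has Kazhdan's property~(T) \cite[Corollary~1.4.16 and Theorem~1.7.1]{BHV}.
That is, for our fixed generating set there is a constant $\kappa>0$ such that, in any unitary representation without nonzero invariant vectors, every vector $\xi$ is moved a distance at least $\kappa\|\xi\|$ by some generator.

Let $f'$ be the component of $f$ orthogonal to the $K$-invariant vectors. Then $d(k)=\|\rho(k)f'-f'\|\le2\|f'\|$ for all $k\in K$, while property~(T) gives $d(T)\ge\kappa\|f'\|$. Therefore
\begin{equation}\label{eq:T}
d(K)\le(2/\kappa)\,d(T).
\end{equation}

\section{Expansion in the wreath product}\label{sec:semidirect}

\subsection{Abelian subgroups}
An expanding pair lets us pass from a subgroup to an abelian subgroup that it normalizes.

\begin{lemma}\label{lem:step}
Let $V$ and $L$ be subgroups of $G$, with $V$ abelian and normalized by $L$. If $X$ contains an $L$-expanding pair $v_1,v_2\in V$ for the conjugation action, then
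\[
d(V)\le 7\bigl(2d(L)+d(X)\bigr).
\]
\end{lemma}

\begin{proof}
Decompose $f=\sum_\chi f_\chi$ orthogonally, where $V$ acts on $f_\chi$ by the character $\chi$, and let $M=\sum_{\chi\ne1}\|f_\chi\|^2$. For $v\in V$,
\[
d(v)^2=\sum_{\chi\ne1}\bigl(2-2\Re\chi(v)\bigr)\|f_\chi\|^2 .
\]
This is always at most $4M$, and its mean over the elements $v=gv_jg^{-1}$, with $g\in L$ and $j\in\{1,2\}$, is at least $M/10$. So for some $g$ and $j$ we have
\[
d(V)\le\sqrt{40}\,d(gv_jg^{-1})\le7\bigl(2d(L)+d(X)\bigr).\qedhere
\]
\end{proof}

\subsection{Reduction to expanding pairs}
We now deduce Theorem~\ref{thm:main}(a) from Theorem~\ref{thm:pairs}.
Let $X=Y\cup\{a_1,a_2,b_1,b_2\}$.
Since $H=\{1,b_0\}B^+K$ and $G=AH$, two applications of Lemma~\ref{lem:step} give
\begin{align*}
d(H)&\le d(b_0)+d(B^+)+d(K)\le 8\,d(X)+15\,d(K),\\
d(G)&\le d(A)+d(H)\le 7\,d(X)+15\,d(H).
\end{align*}
Together with \eqref{eq:T} these yield $d(G)\le(127+450/\kappa)\,d(X)$.
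As $|X|\le|T|+6$ is bounded, \eqref{eq:gap} gives a spectral gap independent of $q$.

\section{Random orbits}\label{sec:random}

It remains to prove Theorem~\ref{thm:pairs}.

\begin{lemma}\label{lem:random}
Let a finite group $L$ act on a finite abelian group $V$, let $r\ge1$, and let $\mathcal C$ be a set of at most $2^r$ nontrivial characters of $V$.
Suppose that for each $\chi\in\mathcal C$ there are $g_1,\dots,g_r\in L$ such that $\chi(g_1\cdot v),\dots,\chi(g_r\cdot v)$ are independent when $v\in V$ is uniformly random.
Then there are $v_1,v_2\in V$ such that $\lambda(\chi)\le4/5$ for all $\chi\in\mathcal C$.
\end{lemma}

\begin{proof}
Choose $v_1,v_2$ uniformly and independently, and fix $\chi\in\mathcal C$. For each $g\in L$,
\[
Z_g=\sum_{j=1}^2\sum_{i=1}^r\Re\chi(g_ig\cdot v_j)
\]
is a sum of $2r$ independent random variables with mean zero and values in $[-1,1]$.
On this interval $e^t\le\cosh1+t\sinh1$, so $\E\,e^{Z_g}\le(\cosh1)^{2r}$.
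The average of $Z_g$ over $g\in L$ is $2r\lambda(\chi)$, so by convexity $\E\,e^{2r\lambda(\chi)}\le(\cosh1)^{2r}$ as well.
Since $e^{-4/5}\cosh1<0.7$, Markov's inequality gives
\[
\Pr\bigl(\lambda(\chi)>4/5\bigr)\le(e^{-4/5}\cosh1)^{2r}<2^{-r}.
\]
Now take a union bound over $\mathcal C$.
\end{proof}

For $B^+$, the independence hypothesis comes from the following well-known fact.

\begin{lemma}\label{lem:irreducible}
The only $K$-invariant subgroups of $B^+$ are $1$ and $B^+$.
\end{lemma}

\begin{proof}
Identify $B^+$ with the $(n-1)$-dimensional space of functions $\Omega\to\F_2$ with sum zero. Let $U$ be a nonzero invariant subspace, and let $\overline U$ be its span over the algebraic closure $\overline{\F}_2$.
As $q$ is odd, this field contains a primitive $q$th root of unity $\zeta$. The $n$ functions $\phi_y(x)=\zeta^{\langle x,y\rangle}$, for $y\in\F_q^3$, form a basis of $\overline{\F}_2^{\,\Omega}$ on which the translations act by distinct characters.
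Hence $\overline U$ contains some $\phi_y$, and $y\ne0$ because $\phi_0$ has sum $n\ne0$.
Since $\SL_3(q)$ permutes the $\phi_y$ with $y\neq 0$ transitively, $\dim U=\dim\overline U\ge n-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Let $\chi$ be a nontrivial character of $B^+$.
The common kernel of the characters $b\mapsto\chi(k\cdot b)$, for $k\in K$, is a proper invariant subgroup, so it is trivial by Lemma~\ref{lem:irreducible}.
Thus some $n-1$ of these characters form a basis of the dual of $B^+\cong\F_2^{n-1}$, and these are independent as random variables.
Lemma~\ref{lem:random}, with $L=K$, $r=n-1$ and $\mathcal C$ the set of all nontrivial characters, provides $b_1,b_2$.

Next consider the $m-1=2^n$ characters $a\mapsto\exp(2\pi i\,ua(0)/m)$ of $A$, where $0\ne u\in\Z/m\Z$.
The coordinates of a random $a\in A$ are independent and $K$ is transitive on them, so Lemma~\ref{lem:random} applies with $L=K$ and $r=n$. It provides $a_1,a_2\in A$ such that
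\begin{equation}\label{eq:one}
\frac1{2n}\sum_{j=1}^2\sum_{x\in\Omega}\cos\frac{2\pi ua_j(x)}m\le\frac45\qquad\text{for all }u\ne0.
\end{equation}
We claim that this pair is $H$-expanding.
A nontrivial character of $A$ has the form $\chi(a)=\exp\bigl(2\pi i\sum_xw(x)a(x)/m\bigr)$, where $w\in A$ and $w(y)\ne0$ for some $y\in\Omega$.
Put $u=2w(y)$, which is nonzero because $m$ is odd.
For any $a\in A$, averaging over sign changes gives
\[
\frac1{|B|}\sum_{b\in B}\chi(b\cdot a)
=\prod_{x\in\Omega}\cos\frac{2\pi w(x)a(x)}m
\le\frac34+\frac14\cos\frac{2\pi ua(y)}m .
\]
Here we bounded the product by the absolute value of its factor at $y$, and used $|\cos\theta|\le\frac12(1+\cos^2\theta)=\frac34+\frac14\cos2\theta$.
Finally, take $a=k\cdot a_j$ and average over $k\in K$ and $j\in\{1,2\}$.
Then $bk$ is uniform in $H$, and $a(y)=a_j(k^{-1}y)$ with $k^{-1}y$ uniform in $\Omega$.
So \eqref{eq:one} gives
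\[
\lambda(\chi)\le\frac34+\frac14\cdot\frac45=\frac{19}{20}.\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{ALW}
N.~Alon, A.~Lubotzky, and A.~Wigderson,
\emph{Semi-direct product in groups and zig-zag product in graphs: connections and applications},
Proc.\ 42nd IEEE Symposium on Foundations of Computer Science (2001), 630--637.

\bibitem{BHV}
B.~Bekka, P.~de la Harpe, and A.~Valette,
\emph{Kazhdan's property (T)},
New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem{ES}
S.~Eberhard and L.~Sabatini,
\emph{Expanding groups with large diameter},
arXiv:2602.13582 (2026).

\bibitem{Hoe}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J.~Amer.\ Statist.\ Assoc.\ \textbf{58} (1963), 13--30.

\bibitem{Kas}
M.~Kassabov,
\emph{Symmetric groups and expander graphs},
Invent.\ Math.\ \textbf{170} (2007), 327--354.

\bibitem{Lub}
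A.~Lubotzky,
\emph{Finite simple groups of Lie type as expanders},
J.~Eur.\ Math.\ Soc.\ \textbf{13} (2011), 1331--1341.

\bibitem{PS}
L.~Pyber and E.~Szab\'o,
\emph{Growth in linear groups},
in Thin groups and superstrong approximation, MSRI Publications 61, Cambridge University Press, 253--268.

\bibitem{Sha}
Y.~Shalom,
\emph{Bounded generation and Kazhdan's property (T)},
Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{90} (1999), 145--168.

\end{thebibliography}

\end{document}
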